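\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\tO}{\widetilde O}

\title{Sharp compactness bounds for action convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph limits, operator, metric entropy}

\begin{document}

\begin{abstract}
By the compactness theorem of Backhausz and Szegedy, $P$-operators with bounded $\|.\|_{p\to q}$ norm form a totally bounded set in the action metric. We prove a sharp quantitative form of this theorem for all $p,q\in[1,\infty]$. The $\varepsilon$-covering number is a tower of three twos topped by $(\gamma/4+o(1))\log_2^2(1/\varepsilon)$, unless the norm bound forces an integral kernel, in which case the tower has two twos. The constant $\gamma=\gamma(p,q)$ is explicit and has several phase transitions. We also solve the problem for finite matrices, for graphons, and for finite graphs in the random walk metric.
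\end{abstract}

\maketitle

\section{Introduction}

Each compactness theorem in graph limit theory raises a quantitative question: {\it How many different objects can be told apart at precision $\varepsilon$?} For dense graphs in the cut distance, the weak regularity lemma \cite{FK} gives an explicit bound. This paper answers the question for action convergence, the common generalization of dense and local-global convergence introduced by Backhausz and Szegedy \cite{BS}.

A {\bf $P$-operator} is a bounded linear operator $A:L^\infty(\Omega)\to L^1(\Omega)$, where $\Omega$ is a probability space. Its $k$-profile $\mathcal S_k(A)$ consists of the joint distributions of $f_1,\dots,f_k,Af_1,\dots,Af_k$, where the $f_i$ take values in $[-1,1]$. The action metric is
$$d_M(A,B)=\sum_{k\ge1}2^{-k}d_H(\mathcal S_k(A),\mathcal S_k(B)),$$
where $d_H$ is the Hausdorff distance induced by the L\'evy--Prokhorov metric. Write $\X_{p,q,c}$ for the class of $P$-operators with $\|A\|_{p\to q}\le c$. The main theorem of \cite{BS} says that $\X_{\infty,1,c}$, and hence every $\X_{p,q,c}$, is totally bounded, and that for $p<\infty$ Cauchy sequences in $\X_{p,q,c}$ have limits in the same class.

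Later work has widened the scope of this theorem. Hru\v skov\'a \cite{H} constructed limits of certain graph sequences with $p=\infty$, Zucal \cite{Z} treated tensors, and Sclosa and Tanzi \cite{ST} treated nonlinear maps. Finiteness of covering numbers is used for random matrices in \cite{BS}, and for graph neural networks by Amran, Gilat and Levie \cite{AGL}. We are not aware of an earlier determination of their growth.

Let $N(\mathcal F,\varepsilon)$ be the least number of sets of $d_M$-diameter at most $\varepsilon$ that cover a class $\mathcal F$. We write $\log$ for $\log_2$ and put $L=\log(1/\varepsilon)$. The square $[1,\infty]^2$ splits into four ranges:
$$
\begin{array}{c|l|l}
\text{range}&\text{condition}&\gamma(p,q)\\ \hline
\mathrm I& q\le p&2+1/q\\
\mathrm{II}&2\le p<q<\infty&2+p/q^2\\
\mathrm{III}&1<p<2,\quad p<q<\infty&1+1/\min(2,q)\\
\mathrm{IV}&1=p<q\ \text{ or }\ p<q=\infty&1+1/\min(2,q)
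\end{array}
$$

\begin{theorem}\label{main}{\bf (Sharp compactness)} Fix $p,q\in[1,\infty]$ and $c>0$, and let $\varepsilon\to0$. In ranges {\rm I, II} and {\rm III},
$$\log\log\log N(\X_{p,q,c},\varepsilon)=\frac{\gamma(p,q)}4L^2+O(L\log L).$$
In range {\rm IV} the same formula holds for $\log\log N(\X_{p,q,c},\varepsilon)$.
\end{theorem}

The leading constant is $3/4$ for the norm $\|.\|_{\infty\to1}$ and $5/8$ for $\|.\|_{2\to2}$. The factor $1/4$ comes from the weights $2^{-k}$. The exponent $\gamma$ does not depend on these weights, since it governs each profile separately (Theorem \ref{prof}).

The random walk distance of two graphs is the $d_M$-distance of their Markov kernels, each taken with its stationary measure. A matrix is regarded as an operator on a finite set with the uniform measure.

\begin{theorem}\label{special}{\bf (Graphs, graphons and matrices)}
\begin{enumerate}
\item For non-empty finite simple graphs in the random walk metric,
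$$\log\log\log N=\tfrac12L^2+O(L\log L).$$
\item For graphons, $\log\log N=\frac38L^2+O(L\log L)$.
\item Theorem \ref{main} holds for the class of matrices in $\X_{p,q,c}$, except that in range {\rm II} the exponent $\gamma$ must be replaced by $3/2$.
\end{enumerate}
\end{theorem}

In particular, matrices are not dense in $\X_{p,q,c}$ in range II. Also, every $\varepsilon$-net of graphs in the random walk metric contains a graph with at least $2^{2^{(1/2-o(1))L^2}}$ vertices. Bounding the members of a net from above is a different problem; for local convergence there is no computable bound \cite{LTV}.

\noindent{\bf Upper bounds:}~The subsets of a net of measures form a net for sets of measures. This routine count gives the upper bound in range I, but it is wasteful whenever $p<q$. In range II the input can be changed at little cost on the small set where the output is large. In ranges III and IV the operator hardly notices centered noise added to the input. This is a quantitative form of narrowness in the sense of Plichko and Popov \cite{PP}. Profiles are then controlled by convex test functions, whose entropy has half the usual exponent by results of Dudley and Bronshtein \cite{Du,Br}.

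\noindent{\bf Lower bounds:}~We find a very large family of joint distributions, none of which can be simulated without communication from independent samples of all the others. (For this notion of simulation see \cite{W,KA}.) For each subfamily we build an operator whose profile exhibits the chosen distributions and excludes the rest.

\section{Covering numbers of profiles}

Fix $k\ge1$ and $0<\delta\le1/2$. Let $Q=[-1,1]^k$ and let $|\cdot|$ be the maximum norm. Operators act on the left, and coordinatewise on functions $f:\Omega\to Q$. We write $\D$ for distribution and put $\D_A(f)=\D(f,Af)$.

From now on $d_{\rm LP}$ is the L\'evy--Prokhorov metric for the maximum norm. By Strassen's theorem \cite{S}, $d_{\rm LP}(\mu,\nu)$ is the infimum of those $t$ for which some coupling of $\mu$ and $\nu$ has $\PP(|X-Y|>t)\le t$. Let $d_k(A,B)$ be the corresponding Hausdorff distance of the $k$-profiles. Its Euclidean version, which appears in $d_M$, lies between $d_k$ and $\sqrt{2k}\,d_k$. Let $N_k(\delta)$ be the least number of sets of $d_k$-diameter at most $\delta$ that cover the class in question.

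Put $\Lambda=k+\log(1/\delta)$. Constants $C$ may depend on $p,q,c$ only. We write $\tO(x)$ for a quantity bounded by $\Lambda^Cx$, and
$$x\lessapprox y\quad\text{if}\quad x\le\Lambda^{Ck}\delta^{-C}y.$$

\begin{theorem}\label{prof}{\bf (Entropy of $k$-profiles)} Consider a class from Theorem \ref{main} or \ref{special}, with $\gamma=2$ for graphs and $\gamma=3/2$ for graphons. Put $H=\log(4N_k(\delta))$ in range {\rm IV} and for graphons, and $H=\log\log(4N_k(\delta))$ otherwise. Then
$$\delta^{-\gamma k}\lessapprox H\lessapprox\delta^{-\gamma k}.$$
In range {\rm I} the factor $\delta^{-C}$ is not needed. Thus in that range $\log\log N_k(\delta)=\delta^{-(2+1/q)k+o(1)}$ for every fixed $k$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{special}]
For large $L$ we have
$$N_{\lfloor L/2\rfloor}\bigl(2^{\lfloor L/2\rfloor}\varepsilon\bigr)\le N(\mathcal F,\varepsilon)\le\prod_{k\le L+2}N_k\bigl(2^k\varepsilon/L^2\bigr).$$
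For the second inequality, note that the terms of $d_M$ with $k>L+2$ contribute at most $\varepsilon/2$, and that $\sum_{k\le L+2}\sqrt{2k}\,\varepsilon/L^2\le\varepsilon/2$. For these parameters the factors hidden in $\lessapprox$ are $2^{O(L\log L)}$. Finally, $k(L-k)\le L^2/4$, with equality up to $O(1)$ at $k=\lfloor L/2\rfloor$.
\end{proof}

The rest of the paper proves Theorem \ref{prof}. Multiplying $\delta$ by $\Lambda^{\pm C}$ changes $\delta^{-\gamma k}$ by a factor $\Lambda^{O(k)}$, and changing $k$ by a constant changes it by a factor $\delta^{-O(1)}$. So for upper bounds it suffices to find covers by sets of diameter $\tO(\delta)$. For lower bounds we may use a bounded number of extra functions, except in range I. We may also use operators of norm $O(k)$, because $d_k(\lambda A,\lambda B)\ge\lambda d_k(A,B)$ for $0<\lambda\le1$.

\section{Profiles and rounding}\label{secround}

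In Sections \ref{secround}--\ref{seckernel} we assume, as we may, that $c\ge1$ and that $1/\delta$ is a large integer. All operators belong to $\X_{p,q,c}$.

Tile $\R^k$ by cubes of side $\delta$ and give a cube $R$ the weight
$$w(R)=\min\Bigl\{\frac1\delta,\ \max\Bigl(1,\inf_{y\in R}\frac{|y|}{c+1}\Bigr)^q\Bigr\},$$
where $1^\infty=1$. Merge the cubes of weight $1/\delta$ into one {\it outer cell}. We call the resulting sets {\it output cells}, and write $w(y)$ for the weight of the cell containing $y$. For $1\le w\le1/\delta$,
\begin{equation}\label{cells}
\#\{\text{output cells of weight at most }w\}\le(Cw^{1/q}/\delta)^k.
\end{equation}
If $|Y-Af|\le1$, then $w(Y)\le\max(1,|Af|/c)^q$. Hence for all $f:\Omega\to Q$ and $Y:\Omega\to\R^k$,
\begin{equation}\label{weight}
\E w(Y)\le k+1+\delta^{-1}\PP(|Y-Af|>1).
\end{equation}
The probability that $Y$ lies in the outer cell is at most $\delta\E w(Y)$.

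In ranges I--III we assign one of $T$ {\it types} to each pair $(A,f)$, so that $\D_A(f)$ is within $\tO(\delta)$ of $\mathcal S_k(B)$ whenever $(A,f)$ and some $(B,g)$ have the same type. Operators with the same set of types are then $\tO(\delta)$-close, which gives a cover by $2^T$ sets. Our task is to achieve $\log T\lessapprox\delta^{-\gamma k}$.

\noindent{\bf The upper bound in range I.}~A {\it color} is the product of a $\delta$-cube in $Q$ and an output cell. The set $\Xi$ of colors has at most $C^k\delta^{-(2+1/q)k}$ elements. Let the type record the $\D_A(f)$-measure of each color with precision $\delta/|\Xi|$. Equal types give $\tO(\delta)$-close measures, and $\log T=\tO(|\Xi|)$. \qed

In the other ranges $p<\infty$. We may then assume that the spaces are standard. Indeed, by $L^p$-continuity we can restrict $A$ to a countably generated invariant $\sigma$-algebra that realizes a dense subset of each profile.

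We will modify inputs at random, and atoms require some care. Let $\alpha=\delta^C$, with $C$ to be chosen later, and let $\alpha_1=\min(\alpha,(\delta/|\Xi|)^2)$. Put $\lambda_i=(1+\delta)^{-i}$. An atom has {\it class} $i$ if its mass lies in $(\lambda_{i+1},\lambda_i]$, and it is {\it large} if $\lambda_i>\alpha$. The {\it dust} is the complement of the atoms with $\lambda_i>\alpha_1$.

Enumerate the large atoms; there are at most $2/\alpha$ of them. The {\it label} $\ell(\omega)$ says whether $\omega$ is in the dust. If it is not, the label also gives the class of its atom and, for a large atom, its index. The number of possible labels is $\lessapprox1$.

\begin{definition}{\bf (Narrowness at scale $\delta$)} An operator $B$ is narrow if, for some $s\in[1,2]$, every finite partition of the complement of the large atoms has a finite refinement $\{E_j\}$ with $\sum_j\|B1_{E_j}\|_s^s\le\delta^5$.
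\end{definition}

If $p<s\le2$ and all $E_j$ have mass at most $\alpha$, then
\begin{equation}\label{narrow}
\sum_j\|B1_{E_j}\|_s^s\le\|B\|_{p\to s}^s\,\alpha^{s/p-1}.
\end{equation}

The next lemma turns a randomized input into a genuine one. The device of cutting alternating cycles comes from the rounding procedure of Arora, Frieze and Kaplan \cite{AFK}.

\begin{lemma}\label{round}{\bf (Rounding)} Let $A,B$ act on $\Omega,\Omega'$, and let $f:\Omega\to Q$ and $g:\Omega'\to Q$. Let $(\omega,\omega')$ be a coupling of the two spaces, and let $Z\in Q$ be jointly distributed with it. Suppose that with probability $1-\tO(\delta)$,
\begin{equation}\label{match}
\ell(\omega)=\ell(\omega'),\qquad|Z-f(\omega)|+|Bg(\omega')-Af(\omega)|=\tO(\delta).
\end{equation}
Suppose also that one of the following holds.
\begin{enumerate}
\item[(a)] $q<\infty$ and $\|Z-g(\omega')\|_p=\tO(\delta^{1+1/q})$.
\item[(b)] $B$ is narrow, $\E(Z|\omega')=g(\omega')$, and $Z=g(\omega')$ on the large atoms of $\Omega'$.
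\end{enumerate}
Then $\D_A(f)$ is within $\tO(\delta)$ of $\mathcal S_k(B)$.
\end{lemma}

\begin{proof}
Split $\Omega'$ into finitely many {\it pieces}. Each atom outside the dust is a piece. The dust is cut into pieces of mass at most $\alpha_1$ on which $g$ varies by at most $\delta^2$ and the output cell of $Bg$ is constant. In case (b), refine the partition as in the definition of narrowness.

Let $r=\lceil\log(1/\alpha_1)\rceil=\tO(1)$. On each piece $E$ place $2^r$ independent {\it tokens}, which are samples of $(\omega,\omega',Z)$ conditioned on $\omega'\in E$. The color of a point $\omega\in\Omega$, or of a token, is the color containing $(f,Af)(\omega)$.

We halve the number of tokens $r$ times. In each round, pair the tokens on every piece by red edges. For every class outside the dust and every color, pair the corresponding tokens by blue edges, leaving at most one unmatched. The components are alternating paths and cycles. From a component with $n>2/\delta$ red edges delete at most $\delta n$ blue edges, so that each new component has at most $2/\delta$ red edges. Every component is bipartite. Keep one of its two sides, chosen by an independent fair coin.

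In the end each piece $E$ has one surviving token, distributed as $(\omega,\omega',Z)$ given $\omega'\in E$. Let $g'$ be equal on $E$ to the $Z$-value of this token.

First we count colors. Let $n(i,\xi)$ be the number of atoms of $\Omega$ of class $i$ and color $\xi$. Let $T_j(i,\xi)$ be the number of tokens of color $\xi$ on atoms of class $i$ when $2^j$ tokens per piece remain. Summing over the classes outside the dust, put
$$\Delta_j=\sum_{i,\xi}\lambda_i\,\bigl|2^{-j}T_j(i,\xi)-n(i,\xi)\bigr|.$$
The labels agree with probability $1-\tO(\delta)$, and the expected sampling error is $O(|\Xi|2^{-r/2})=O(\delta)$. Hence $\E\Delta_r=\tO(\delta)$.

In a round, a retained blue edge yields exactly one survivor, and deleting a blue edge changes this number by at most one. If there is an unmatched token, then $D=T_j(i,\xi)-2^jn(i,\xi)$ is odd, so $\E|D/2\pm1/2|=|D|/2$. Therefore $\E\Delta_{j-1}\le\E\Delta_j+2\delta$, and $\E\Delta_0=\tO(\delta)$.

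On the dust the survivors are independent, so the mass of each color has variance at most $\alpha_1\le(\delta/|\Xi|)^2$. Altogether, the distribution of surviving colors on $\Omega'$ has expected total variation distance $\tO(\delta)$ from the distribution of colors on $\Omega$.

The pieces whose survivor violates \eqref{match}, or has an output in the outer cell, have expected total mass $\tO(\delta)$. On all other pieces $(g',Bg)$ is within $\tO(\delta)$ of the surviving color. Thus
\begin{equation}\label{almost}
\E\,d_{\rm LP}\bigl(\D(g',Bg),\D_A(f)\bigr)=\tO(\delta).
\end{equation}

It remains to compare $Bg'$ with $Bg$. In case (a) we have $\E\|g'-g\|_p\le\|Z-g(\omega')\|_p+\delta^2$, so $\E\|Bg'-Bg\|_q=\tO(\delta^{1+1/q})$.

In case (b) we work with one coordinate at a time. Let $g^{(j)}$ be the average of $Z$ over the $2^j$ remaining tokens of each piece. Then $g^{(0)}=g'$ and $|\E g^{(r)}-g|\le\delta^2$. Given the past, $g^{(j-1)}-g^{(j)}$ is a sum over the components with independent signs. Each red edge on $E$ contributes a function $\zeta1_E$ with $|\zeta|\le2^{1-j}$, and $\zeta=0$ on large atoms.

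The von Bahr--Esseen inequality \cite{BE} states that $\E|\sum X_i|^s\le2\sum\E|X_i|^s$ for independent centered variables and $1\le s\le2$. Applying it pointwise gives
$$\E\|B(g^{(j-1)}-g^{(j)})\|_s^s\le2(2/\delta)^{s-1}\sum_{E\text{ not large}}2^{j-1}2^{(1-j)s}\|B1_E\|_s^s\le4\delta^4.$$
The same bound holds for $g^{(r)}-\E g^{(r)}$, whose values on different pieces are independent. Summing over rounds and coordinates, we get $\E\|Bg'-Bg\|_1=\tO(\delta^2)$.

In either case, choose an outcome in which both the norm just estimated and the distance in \eqref{almost} are at most three times their expectations. By Markov's inequality, $|Bg'-Bg|=\tO(\delta)$ outside a set of measure $\delta$. So $\D_B(g')$ is the required measure.
\end{proof}

\noindent{\bf The upper bound in range II.}~Put $h(w)=\delta^{1+1/q}w^{1/p}\le1$. Over an output cell of weight $w$, divide $Q$ into the least possible number of equal cubes of side at most $\max(\delta,h(w))$. Grouping the weights dyadically and using \eqref{cells}, we see that the number of these coarse cells is
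$$\lessapprox\max_{1\le w\le1/\delta}\Bigl(\frac{w^{1/q}}{\delta\max(\delta,h(w))}\Bigr)^k=\delta^{-(2+p/q^2)k}.$$
The maximum is attained at $w=\delta^{-p/q}$. Let the type record the joint distribution of the label and the coarse cell of $(f,Af)$, up to total variation distance $\delta$. Then $\log T\lessapprox\delta^{-\gamma k}$.

If $(A,f)$ and $(B,g)$ have the same type, couple $\omega$ and $\omega'$ so that labels and coarse cells agree with probability at least $1-\delta$. Put $Z=f(\omega)$ if they agree and $h(w)>\delta$ on the common cell. Otherwise put $Z=g(\omega')$. Then \eqref{match} holds, and $|Z-g(\omega')|\le h(w(Bg(\omega')))$. By \eqref{weight}, case (a) of Lemma \ref{round} applies. \qed

\section{Narrow operators}\label{secnarrow}

In this section and the next, $\gamma=1+1/\min(2,q)$.

\begin{lemma}\label{test}{\bf (Convex test functions)} Let $\mathcal L$ be a set with $|\mathcal L|\lessapprox1$, and let $0<\eta\le\delta$ satisfy $\log(1/\eta)=O(\Lambda)$. There is a family $\Phi$ of functions $Q\times\R^k\times\mathcal L\to[-1,1]$, constant on the parts of a fixed partition into $2^{\tO(1)}$ sets, such that $\log|\Phi|\lessapprox\delta^{-\gamma k}$ and the following holds. Suppose that $\E w(Y)=\tO(1)$ and
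$$|\E\phi(X,Y,\ell)-\E\phi(X',Y',\ell')|\le\delta\qquad\text{for all }\phi\in\Phi.$$
Then the two triples can be coupled, together with some $Z\in Q$, so that $\E(Z|X,Y,\ell)=X$ and, with probability $1-\tO(\delta)$,
$$|Z-X'|\le\eta,\qquad|Y-Y'|\le\delta,\qquad\ell=\ell'.$$
\end{lemma}

\begin{proof}
Using the points $\pm(1-(2/3)^j)$, divide $[-1,1]$ into two end intervals of length at most $\eta$ and $O(\Lambda)$ inner intervals. An inner interval stays in $[-1,1]$ when it is enlarged fourfold about its center. A {\it block} $\beta$ is a product of $k$ intervals, an output cell and an element of $\mathcal L$. On a block, rescale the coordinates that lie in inner intervals to $[-1,1]^d$, where $d\le k$. Put $\theta_\beta=\delta w$, where $w$ is the weight of the output cell.

Let $\Phi$ consist of all functions whose restriction to each block $\beta$ is a member of the family given by Lemma \ref{convnet} for $\theta=\theta_\beta$, evaluated at the rescaled coordinates. By \eqref{cells},
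$$\log|\Phi|\lessapprox\sum_\beta\theta_\beta^{-k/2}\lessapprox\max_{1\le w\le1/\delta}\Bigl(\frac{w^{1/q}}{\delta\sqrt{\delta w}}\Bigr)^k=\delta^{-\gamma k}.$$

Let $p_\beta,p'_\beta$ be the probabilities of $\beta$ for the two triples. Let $\mu_\beta,\nu_\beta$ be the conditional laws of the rescaled coordinates, chosen arbitrarily on null blocks. Put $e_\beta=e(\mu_\beta,\nu_\beta)$, as in Lemma \ref{dilate}. Choosing a constant $\pm1$ on each block gives $\sum|p_\beta-p'_\beta|\le\delta$. Choosing a nearly optimal convex function on each block gives
$$\sum_\beta p_\beta e_\beta\le2\delta+O\Bigl(\sum_\beta p_\beta\theta_\beta\Bigr)=\tO(\delta).$$

On the block $\beta$, obtain the inner coordinates of $Z$ from those of $X$ by Lemma \ref{dilate}, and leave the other coordinates unchanged. Then $Z\in Q$ and $\E(Z|X,Y,\ell)=X$. Consider the joint law of the block of the first triple and the inner coordinates of $Z$. It is within total variation distance $\delta+\sum p_\beta e_\beta$ of the joint law of the block of the second triple and the inner coordinates of $X'$. Couple these optimally. The conclusion holds whenever they agree and $Y$ is not in the outer cell.
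\end{proof}

When the triples are functions on two probability spaces, we lift this coupling to the spaces by conditional independence. The conditional expectation of $Z$ given the point of the first space is then still $X$.

\noindent{\bf The upper bound in range III.}~By \eqref{narrow} with $s=\min(2,q)$, we can choose $\alpha=\delta^C$ so that all operators in the class are narrow. Take $\eta=\delta$. By Hoeffding's inequality and a union bound, there is a sample of $O(\delta^{-2}\log|\Phi|)$ values of $(f,Af,\ell)$ that estimates the expectation of every $\phi\in\Phi$ within $\delta/2$. The type records the parts of the fixed partition in which the sample points lie. It also records the values of $f$ on the large atoms, with precision $\delta$. Thus $\log T\lessapprox\delta^{-\gamma k}$.

If $(A,f)$ and $(B,g)$ have the same type, apply Lemma \ref{test} with first triple $(g,Bg,\ell)(\omega')$ and second triple $(f,Af,\ell)(\omega)$. Reset $Z=g(\omega')$ on the large atoms of $\Omega'$. Now \eqref{match} holds, and case (b) of Lemma \ref{round} applies. \qed

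\section{Kernel operators}\label{seckernel}

We prove the upper bound in range IV. One exponential is saved because a single sample describes the entire operator.

\noindent{\bf Reduction to small rank.}~By the Dunford--Pettis representation \cite{DP}, an operator in range IV has the form $Af(x)=\int W(x,y)f(y)\,dy$. Its norm is $\operatorname{ess\,sup}_y\|W(\cdot,y)\|_q$ if $p=1$, and $\operatorname{ess\,sup}_x\|W(x,\cdot)\|_{p/(p-1)}$ if $q=\infty$. In particular, $\|W\|_r\le c$ for some fixed $r>1$.

Truncating $W$ at a suitable height $K_0=\delta^{-C}$ does not increase $\|A\|_{p\to q}$ and changes $W$ by at most $\delta^2$ in $L^1$. It therefore moves $A$ by $\tO(\delta)$ in $d_k$, so we assume $|W|\le K_0$. Since $\|A\|_{1\to2}\le K_0$, the choice $\alpha=\delta^5/K_0^2$ makes $A$ narrow.

At most $K_0^2\delta^{-4}$ singular values of $A$ exceed $\delta^2$, and the corresponding singular functions are bounded by $K_0\delta^{-2}$. Keep these terms of the singular value decomposition, round them, and pad with zeros. For a suitable integer $K=\delta^{-C}$ we obtain functions $a,b:\Omega\to(K^{-1}\mathbb Z\cap[-K,K])^K$ such that
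\begin{equation}\label{rank}
\|Af-\E(fa^T)\,b\|_1=\tO(\delta^2)\qquad\text{for all }f:\Omega\to Q.
\end{equation}
Let $a_\circ$ be zero on the large atoms and equal to $a$ elsewhere.

\noindent{\bf The signature of an operator.}~Put $\eta=\delta^2\alpha/(kK^5)$. Let $\Theta$ be the set of $k\times K$ matrices with entries in $\eta\mathbb Z\cap[-K,K]$, so that $\log|\Theta|\lessapprox1$. For $\vartheta\in\Theta$ put $z=\vartheta a_\circ$. Let $\sigma\in\{\pm1\}^k$ be the sign vector of $z$, and let $X=(2|z_i|/K^3-1)_i\in Q$. Take $\Phi$ from Lemma \ref{test}, with the pairs $(\ell,\sigma)$ as labels.

By Hoeffding's inequality, some sample of $\lessapprox\delta^{-\gamma k}$ values of $(a,b,\ell)$ estimates all the expectations
$$\E\phi(X,\theta b,(\ell,\sigma)),\qquad\E\sum_i|z_i|\qquad(\phi\in\Phi,\ \theta,\vartheta\in\Theta)$$
within $\eta$. The {\it signature} of $A$ consists of this sample, the number of large atoms, and the integrals of $a$ over these atoms with precision $\eta$. It takes $\lessapprox\delta^{-\gamma k}$ bits. It remains to show that operators with equal signatures are $\tO(\delta)$-close.

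\noindent{\bf Comparison of two operators.}~Let $A$ and $B$ have the same signature, and use primes for the objects attached to $B$. Fix $f:\Omega\to Q$, and choose $\theta\in\Theta$ within $\eta$ of $\E(fa^T)$. By \eqref{weight} and \eqref{rank}, $\E w(\theta b)=\tO(1)$. Let $\delta_1=\tO(\delta)$ be the resulting bound for the failure probability in Lemma \ref{test}.

Call a joint law of $(\omega,\omega',Z)$ {\it admissible} if it couples $\Omega$ with $\Omega'$, if $Z\in Q$, and if with probability at least $1-\delta_1$,
$$Z=f(\omega),\qquad\ell(\omega)=\ell(\omega'),\qquad|\theta b(\omega)-\theta b'(\omega')|\le\delta.$$
The matrices $\E(Za_\circ'(\omega')^T)$ given by admissible laws form a convex set $\mathcal H$. We claim that $\E(fa_\circ^T)$ is within $O(kK^3\eta)$ of $\mathcal H$.

Fix $\vartheta\in\Theta$ and apply Lemma \ref{test} to $(X,\theta b,(\ell,\sigma))$ and its primed version. After undoing the scaling, we get a coupling and a vector $V\in[0,K^3]^k$ with $\E(V_i|\omega)=|z_i|$. On an event $G$ of probability at least $1-\delta_1$, the labels and signs agree, $|\theta b-\theta b'|\le\delta$, and $|z_i'|\le V_i+K^3\eta$ for all $i$. Put $Z=f(\omega)$ on $G$ and $Z=\sigma'$ off $G$. This law is admissible. Since $0\le1-\sigma_if_i\le2$,
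\begin{align*}
\E\sum_i|z_i'|-\E\langle Z,z'\rangle&=\E\,1_G\sum_i(1-\sigma_if_i)|z_i'|\\
&\le\E\sum_i(1-\sigma_if_i)V_i+2kK^3\eta\\
&=\E\sum_i|z_i|-\E\langle f,z\rangle+2kK^3\eta.
\end{align*}
The expectations of $\sum|z_i|$ and $\sum|z_i'|$ differ by at most $2\eta$. Hence
$$\sup_{M\in\mathcal H}\langle\vartheta,M\rangle\ge\langle\vartheta,\E(fa_\circ^T)\rangle-O(kK^3\eta).$$
By rounding $\vartheta$, this extends to all real matrices with entries in $[-1,1]$. The separation theorem proves the claim.

Take an admissible law given by the claim. On each large atom of $\Omega'$, reset $Z$ to the value of $f$ on the large atom of $\Omega$ with the same index. The law stays admissible. The function $g=\E(Z|\omega')$ satisfies
$$|\E(ga'^T)-\theta|=O(kK^3\eta+\eta/\alpha)=O(\delta^2/K^2).$$
By \eqref{rank}, both $\|Bg-\theta b'\|_1$ and $\|Af-\theta b\|_1$ are $\tO(\delta^2)$. Thus \eqref{match} holds, and case (b) of Lemma \ref{round} finishes the proof. \qed

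\section{Construction of separated families}\label{seclower}

\begin{lemma}\label{sim}{\bf (Distributions that cannot be simulated)} There is an absolute constant $C$ with the following property. Let $\Sigma,\Sigma'$ have even sizes $n\le n'$, where $n\ge C\ln^3n'$. There is a family $\{\kappa_\sigma\}_{\sigma\in\mathcal C}$ of probability measures on $\Sigma\times\Sigma'$, each uniform on its support and with uniform marginals, such that $\ln|\mathcal C|\ge nn'/(C\ln^2n')$ and the following holds.

Let $I\subset\mathcal C$ and let $(u_\sigma,v_\sigma)\sim\kappa_\sigma$, $\sigma\in I$, be independent. Put $u=(u_\sigma)_{\sigma\in I}$ and $v=(v_\sigma)_{\sigma\in I}$. For every $\tau\in\mathcal C\setminus I$ and all maps $F,G$ into $\Sigma,\Sigma'$, the law of $(F(u),G(v))$ has total variation distance at least $1/5$ from $\kappa_\tau$.
\end{lemma}

\begin{proof}
Divide an $n\times n'$ matrix into $2\times2$ blocks, and fill each block with $\pm\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, using independent fair signs. For such a matrix $\sigma$, let $\kappa_\sigma$ have density $1+\sigma$ with respect to the uniform measure. Put $\theta=1/(10\ln n')$.

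Fix a sign matrix $\tau$, maps $i:\Sigma\to\Sigma$ and $j:\Sigma'\to\Sigma'$, and Euclidean unit vectors $a,b$. By Hoeffding's inequality,
$$\PP\Bigl(\Bigl|\sum_{x,y}\sigma(x,y)\tau(i(x),j(y))a_xb_y\Bigr|>\tfrac12\theta\sqrt{nn'}\Bigr)\le2e^{-\theta^2nn'/32}.$$
There are at most $(9n')^{2n'}$ choices of the maps and of vectors from $1/4$-nets of the two spheres. So, except with probability $e^{-\theta^2nn'/64}$, all the matrices $(\sigma(x,y)\tau(i(x),j(y)))_{x,y}$ have spectral norm at most $\theta\sqrt{nn'}$. By a union bound there is a family $\mathcal C$ of $\lfloor e^{\theta^2nn'/200}\rfloor$ matrices in which every ordered pair of different members has this property.

Now let $\phi:\Sigma\to\R^\Sigma$ and $\psi:\Sigma'\to\R^{\Sigma'}$. Write each $\phi(x)$ as an average of signed basis vectors multiplied by $\|\phi(x)\|_{\ell^1}$, and do the same for $\psi(y)$. For independent uniform $x,y$ and $\sigma\ne\tau$ we obtain
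\begin{equation}\label{bil}
\bigl|\E\,\sigma(x,y)\,\phi(x)^T\tau\psi(y)\bigr|\le\frac\theta2\bigl(\E\|\phi(x)\|_{\ell^1}^2+\E\|\psi(y)\|_{\ell^1}^2\bigr).
\end{equation}

Order $I$ and reveal the pairs $(u_j,v_j)$ one at a time. Let $\alpha_j$ and $\beta_j$ be the conditional probability vectors of $F(u)$ and $G(v)$ after $j$ steps. They are martingales, so
$$\E\tau(F,G)-\alpha_0^T\tau\beta_0=\sum_j\E\,(\alpha_j-\alpha_{j-1})^T\tau(\beta_j-\beta_{j-1}).$$
Given the past, the two increments are centered functions of $u_j$ and of $v_j$, respectively. The constant part of the density $1+\sigma_j$ therefore contributes nothing, and \eqref{bil} bounds the $j$th term. Pinsker's inequality and the chain rule for mutual information give
$$\sum_j\E\|\alpha_j-\alpha_{j-1}\|_{\ell^1}^2\le2\sum_j\mathrm I(F;u_j\mid u_1,\dots,u_{j-1})\le2\ln n',$$
and likewise for $\beta_j$. Hence $\E\tau(F,G)-\alpha_0^T\tau\beta_0\le2\theta\ln n'=1/5$.

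If the total variation distance in question is $d$, then $\E\tau(F,G)\ge1-2d$. Also $|\alpha_0^T\tau\beta_0|\le2d$, because the columns of $\tau$ sum to zero. Thus $d\ge1/5$.
\end{proof}

\noindent{\bf The common setting.}~The lower bounds of Theorem \ref{prof} are trivial unless $\delta\le\Lambda^{-C}$, where $C$ is as large as we wish. In particular we may assume that $\Lambda$ is large. Choose $\rho\in[\Lambda^{C_0}\delta,2\Lambda^{C_0}\delta]$ with $1/\rho$ an integer, where $C_0$ is a sufficiently large constant. We may assume $\rho\le\Lambda^{-20}$.

Let $\Gamma_m$ be the set of midpoints of the $m$ equal subintervals of $[-1,1]$. We apply Lemma \ref{sim} to $\Sigma=\Gamma_m^k$ and $\Sigma'=\Gamma_{m'}^k$. The values of $m$ and $m'$ given below are always rounded down to even integers. They satisfy $\Lambda^7\le m\le m'\le\delta^{-2}$, so the lemma applies and
\begin{equation}\label{size}
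\log|\mathcal C|\ge(mm')^k/\Lambda^5.
\end{equation}

For non-empty $I\subset\mathcal C$, let $S$ be the uniform probability space of the pairs $(u,v)$. Rounding to the grids gives the following form of the lemma.

\begin{quote}
$(*)$ If $\tau\notin I$, then no $\R^k$-valued functions $F(u),G(v)$ can be coupled with $(x,y)\sim\kappa_\tau$ so that $|F-x|<1/m$ and $|G-y|<1/m'$ with probability greater than $4/5$.
\end{quote}

We construct operators $A_I$ such that $A_I$ and $A_{I'}$ are at distance at least $\delta$ whenever there is some $\tau\in I'\setminus I$. In ranges I--III this gives $2^{|\mathcal C|}-1$ separated operators. In range IV we use only singletons $I$ and get $|\mathcal C|$ operators. In all cases $mm'\ge\rho^{-\gamma}/C$, so \eqref{size} yields the lower bound.

The operator $A_I$ acts on a space $\Omega_0\sqcup\Omega_1\sqcup\Omega_2$ whose parts have masses $1-t_1-t_2$, $t_1$ and $t_2$, with $t_1,t_2\le1/4$. Unless stated otherwise, each part is a scaled copy of $S$. We write $h_i$ for the restriction of $h$ to $\Omega_i$, and take its norms and expectations in the normalized measure. For $\tau\in I'$, let $f$ be the function on the space of $A_{I'}$ with
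$$f_0=v_\tau,\qquad f_1=u_\tau,\qquad f_2=0.$$
The part $\Omega_1$ will exhibit $\kappa_\tau$. The part $\Omega_2$ will check that the input on $\Omega_1$ depends only on $u$.

\noindent{\bf The lower bound in range I.}~Since $\X_{q,q,c}\subset\X_{p,q,c}$, we may assume $p=q$. Let $t_1=t_2=\rho$, $m=1/\rho$ and $m'=\rho^{-1-1/q}$. Define
$$A_Ih=\begin{cases}0&\text{on }\Omega_0,\\ \rho^{-1/q}\,\E(h_0|v)&\text{on }\Omega_1,\\ \Lambda^{-1}(h_1-\E(h_1|u))&\text{on }\Omega_2.\end{cases}$$
Then $\|A_I\|_{q\to q}\le3$. The function $A_{I'}f$ equals $\rho^{-1/q}v_\tau$ on $\Omega_1$ and vanishes elsewhere.

Suppose $d_k(A_I,A_{I'})<\delta$. Then some $(g,A_Ig)$ can be coupled with $(f,A_{I'}f)$ within distance $\delta$ with probability at least $1-\delta$. Off $\Omega_1$ we have $|A_Ig|\le2/\Lambda$, whereas $|A_{I'}f|>3/\Lambda$ on all but an $O(1/\Lambda)$ fraction of $\Omega_1$. So the coupling matches the two copies of $\Omega_1$ up to mass $O(\rho/\Lambda)$.

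This has two consequences, each valid with probability $1-O(1/\Lambda)$ on $S$. From $\Omega_2$ we get $|g_1-\E(g_1|u)|\le\Lambda\delta$. From $\Omega_1$ we get a coupling in which $|g_1-u_\tau|\le\delta$ and $|\E(g_0|v)-v_\tau|\le\delta\rho^{1/q}$. The functions $F=\E(g_1|u)$ and $G=\E(g_0|v)$ contradict $(*)$. \qed

\noindent{\bf The lower bound in ranges II, III and IV.}~Let $\Pi$ be the orthogonal projection in $L^2(S)$ onto the span of the real coordinates of $u$, and let $\Pi'$ be the analogous projection for $v$. The coordinates of $u$ are independent, symmetric, bounded by $1$, and have variance at least $1/4$. The same is true for $v$. By Khintchine's inequality and duality, both projections have $\|.\|_{p\to q}$ norm $O(1)$ if $p>1$ and $q<\infty$. If $|I|=1$, their $\|.\|_{1\to\infty}$ norms are at most $4k$.

Define
$$A_I^0h=\begin{cases}0&\text{on }\Omega_0,\\ t_1^{-1/q}\,\Pi'h_0&\text{on }\Omega_1,\\ t_1^{1/p}t_2^{-1/q}\,Th_1&\text{on }\Omega_2,\end{cases}\qquad m'=\frac{t_1^{-1/q}}\rho,$$
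with the following choices.
\begin{itemize}
\item In range II, let $t_1=\rho^{p/q}$, $t_2=\rho$ and $m=1/\rho$. Take $\Omega_2=\{\pm1\}^S$ with the uniform measure, and let $J$ map an orthonormal basis of $L^2(S)$ to the coordinate functions on $\Omega_2$. Put $Th=J(h-\E(h|u))$. Khintchine's inequality gives $\|T\|_{2\to q}=O(1)$.
\item In ranges III and IV, let $T=\Pi$, $t_2=1/4$ and $m=\sqrt{t_1/\rho}$. Here $t_1=1/4$ if $q\ge2$, and $t_1=\lceil\Lambda\rceil^{16}\rho$ if $q<2$.
\end{itemize}
In each case $mm'\ge\rho^{-\gamma}/C$, $\|A_I^0\|_{p\to q}=O(k)$ and $A_I^01=0$. Let $\chi=i$ on $\Omega_i$, and put $A_Ih=A_I^0h+\chi\int h$.

Suppose $d_{k+1}(A_I,A_{I'})<\delta$. Choose an input $(g,e)$ for $A_I$, with $e$ real-valued, that imitates the input $(f,1)$ for $A_{I'}$, and couple them as before. Then $\|e-1\|_p^p=O(\delta)$. Since $p<q$, we have $|A_Ie-\chi|\le1/3$ outside a set of measure $O(k^p\delta)$. Also $\int f=0$, so $|\int g|=O(\delta)$. Hence, for some $\delta_1=O(k^p\delta)$, with probability at least $1-\delta_1$ the coupling preserves the three parts and matches $(g,A_I^0g)$ with $(f,A^0_{I'}f)$ within $\delta_1$. We choose $C_0$ so that $\rho\ge\Lambda^3\delta_1$.

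We claim that for some function $F(u)$, each coordinate of $g_1-F$ has squared $L^2$ norm $O(\delta_1/(\rho m^2))$.

In range II take $F=\E(g_1|u)$. We have $|Tg_1|\le\delta_1$ on all but a $\delta_1/\rho$ fraction of $\Omega_2$. By the Paley--Zygmund inequality, $\PP(|Jh|\ge\|h\|_2/2)\ge3/16$ for every real function $h$. So each coordinate of $g_1-F$ has norm at most $2\delta_1$, which suffices.

In ranges III and IV take $F=\Pi g_1$, and let $\varsigma$ be the variance of the uniform measure on $\Gamma_m$. The coupling on $\Omega_1$ shows that each coordinate of $g_1$ has second moment at most $\varsigma+O(\delta_1/t_1)$. The coupling on $\Omega_2$ matches $F$ with $u_\tau$ within $\delta_1/t_1$ with probability at least $1-4\delta_1$. So each coordinate of $F$ has second moment at least $\varsigma-O(\delta_1/t_1)$. Pythagoras' theorem proves the claim.

By Chebyshev's inequality, $|g_1-F|<1/(2m)$ with probability $1-O(k\delta_1/\rho)$. The coupling on $\Omega_1$ gives $|g_1-u_\tau|\le\delta_1$ and $|\Pi'g_0-v_\tau|\le\delta_1t_1^{1/q}$ with probability at least $1-\delta_1/t_1$. Thus $F$ and $G=\Pi'g_0$ contradict $(*)$. \qed

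\section{Matrices, graphons and graphs}

It remains to prove Theorem \ref{prof} for the three special classes.

\subsection{Matrices}
In range I replace $\Omega_0$ by $S\times[1/\rho-2]$. In ranges III and IV replace each $\Omega_i$ by $S\times[n_i]$, with $n_i$ proportional to its mass, and let $\Pi,\Pi'$ project onto the same spans as before. The measure is now uniform, and the proofs are unchanged. In range II, the matrices constructed for the pair $(3/2,q)$ give the lower bound with $\gamma=3/2$.

Only the upper bound in range II needs an argument. Let $B$ be an $n\times n$ matrix with $\|B\|_{p\to q}\le c$. Since $p\ge2$,
$$|Bh(i)|\le cn^{1/q}\|h\|_p\le cn^{1/q-1/p}\|h\|_{\ell^2}.$$
This bounds the Euclidean norm of each row, so
$$\sum_j\|B1_{\{j\}}\|_2^2=\frac1n\sum_{i,j}B_{ij}^2\le c^2n^{2/q-2/p}.$$
Either all atoms are large or $n\ge1/\alpha$. Hence $B$ is narrow for a suitable $\alpha=\delta^C$, and Section \ref{secnarrow} gives the exponent $1+1/\min(2,q)=3/2$.

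\subsection{Graphons}
Graphons belong to $\X_{1,\infty,1}$, which gives the upper bound. For the lower bound take $A_I^0$ for $(p,q)=(1,\infty)$, with $|I|=1$ and with $S\times[0,1]$ in place of each copy of $S$. Its kernel $W_I^0$ is $O(k)$. Put
$$W_I(x,y)=W_I^0(x,y)+W_I^0(y,x)+\chi(x)+\chi(y)+Ck.$$
For large $C$ this is a graphon multiplied by $O(k)$.

The function $W_I1-\chi$ is a constant independent of $I$. So, as in Section \ref{seclower}, an imitation $(g,e)$ of $(f,1)$ comes with a coupling that preserves the parts with probability at least $1-\delta$. It follows that $g$ has integral $O(\delta)$ on each part, and that $\|g_2\|_1=O(\delta)$. The adjoint term vanishes on $\Omega_2$, and on $\Omega_1$ it depends only on $g_2$. Therefore on $\Omega_1\cup\Omega_2$ we have $W_Ig=A_I^0g+O(k\delta)$ and $W_{I'}f=A_{I'}^0f$. The rest of the proof in Section \ref{seclower} uses only these two parts, and applies as it stands.

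\subsection{Graphs}
Markov kernels belong to $\X_{\infty,\infty,1}$, which gives the upper bound. For the lower bound let $m=m'=1/\rho$. The set $S$ is a regular bipartite graph, of some degree $d$, between two copies $U,V$ of $\Sigma^I$. Replace each edge $uv$ by a path $u,e',e,v$, and let $E'$ and $E$ be the two sets of new vertices. Attach $2d$ leaves to each vertex of $U$ and $3d$ leaves to each vertex of $V$. Let $M_I$ be the Markov kernel of the resulting simple graph.

There are five kinds of vertices: those in $U$, $V$, $E$, $E'$, and the leaves. Their stationary measures do not depend on $I$. Neither do the proportions of the five kinds among the neighbors of a vertex of a given kind.

For $\tau\in I'\setminus I$, let $f$ be $v_\tau$ on $V$, $-u_\tau$ on $U$, $u_\tau$ on $E$, and zero elsewhere. Suppose $d_{k+5}(M_I,M_{I'})<\delta$, and imitate $f$ together with the indicators of the five kinds. Rounding the five imitating functions assigns a {\it claimed kind} to each vertex. Since $M_I$ is a contraction on $L^1$, outside a set of measure $O(\delta)$ the claims of the neighbors of a vertex have the proportions required by its own claim, up to $1/100$.

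We show that the claims are correct, ignoring sets of measure $O(\delta)$ at each step. A vertex claiming to be in $U$ or $V$ sees a proportion near $2/3$ or $3/4$, so its degree exceeds $2$. By comparing measures, these vertices are exactly those of $U\cup V$. A vertex claiming to be a leaf has almost all its neighbors in $U\cup V$. This fails on $E\cup E'$, so the leaves are identified too. The proportion of leaves now separates $U$ from $V$, and adjacency to $V$ separates $E$ from $E'$.

Thus the coupling preserves kinds with probability $1-O(\delta)$. We have $(f,M_{I'}f)=(0,0)$ on $E'$ and $(f,M_{I'}f)=(u_\tau,v_\tau/2)$ on $E$. Let $g$ be the function imitating $f$. On all but an $O(\delta)$ fraction of the paths, both $g(e')$ and $g(e)+g(u)$ are $O(\delta)$, and hence
$$(g(e),2M_Ig(e))=(-g(u),g(v))+O(\delta).$$
The functions $F=-g|_U$ and $G=g|_V$ contradict $(*)$. By \eqref{size}, this proves the lower bound with $\gamma=2$. \qed

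\section{Appendix (technical lemmas)}

Let $\mathrm{Conv}_d$ be the set of convex functions on $[-1,1]^d$ that vanish at $0$ and are $1$-Lipschitz for the maximum norm. The first lemma is the estimate of Dudley and Bronshtein \cite{Du,Br}, with a logarithmic loss. We include a proof because the dependence on the dimension matters here.

\begin{lemma}\label{convnet} Let $d\le k$ and $\delta\le\theta\le1$. There is a family $\Psi$ of functions $[-1,1]^d\to[-1,1]$, constant on $\delta$-cubes and containing the constants $\pm1$, such that $\log|\Psi|\lessapprox\theta^{-k/2}$ and every member of $\mathrm{Conv}_d$ is uniformly within $O(\theta)$ of a member of $\Psi$.
\end{lemma}

\begin{proof}
Let $\phi\in\mathrm{Conv}_d$. At each $x$ choose a subgradient $y$ with $\|y\|_{\ell^1}\le1$. Cover $[-2,2]^d$ by at most $(5\sqrt{k/\theta})^k$ cubes of side $\sqrt{\theta/k}$. For each cube containing some $x+y$, select one such pair $(x_0,y_0)$. For any other pair in the same cube,
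\begin{align*}
0\le\phi(x)-\phi(x_0)-\langle y_0,x-x_0\rangle&\le\langle y-y_0,x-x_0\rangle\\
&\le\tfrac14\|x+y-x_0-y_0\|_{\ell^2}^2\le\theta.
\end{align*}
So $\phi$ is within $\theta$ of the maximum of the selected affine functions. Round their coefficients to multiples of $\theta/k$, round the argument to the $\delta$-grid, and truncate the values to $[-1,1]$.
\end{proof}

\begin{lemma}\label{dilate} For probability measures $\mu,\nu$ on $[-1,1]^d$ put
$$e=e(\mu,\nu)=\min\Bigl(1,\sup_{\phi\in\mathrm{Conv}_d}\int\phi\,d(\mu-\nu)\Bigr).$$
There are a probability measure $\pi$ on $[-4,4]^d$ and random vectors $X\sim\mu$ and $Z\sim(1-e)\nu+e\pi$ with $\E(Z|X)=X$.
\end{lemma}

\begin{proof}
If $e=1$, take $\pi=\mu$. Otherwise let $\phi$ be continuous and convex on $[-4,4]^d$. Let $h$ be the largest $\ell^1$ norm of a subgradient at a point of $[-1,1]^d$, attained by a subgradient $y$ at $x$. Then $\phi$ is $h$-Lipschitz on $[-1,1]^d$, and
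$$\max\phi\ge\phi(x+3\operatorname{sign}y)\ge\phi(x)+3h\ge\int\phi\,d\nu+h.$$
Consequently
$$\int\phi\,d\mu\le\int\phi\,d\nu+eh\le(1-e)\int\phi\,d\nu+e\max\phi.$$
By the minimax theorem there is a single $\pi$ with $\int\phi\,d\mu\le\int\phi\,d((1-e)\nu+e\pi)$ for all such $\phi$. By Strassen's theorem \cite{S}, this inequality for all convex functions is equivalent to the existence of a martingale coupling.
\end{proof}

\end{document}
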